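# The Andrews–Clutterbuck modulus of continuity estimate from Bishop's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp modulus of continuity estimate for isotropic quasilinear parabolic equations under a lower Ricci bound. A tangent-ball argument shows that the relevant two-point maximum never lies on the cut locus, so the ordinary second derivative test applies. The sharp curvature term then follows from Bishop's classical comparison theorem and the arithmetic–geometric mean inequality. No barriers, parallel frames or variations of curves are constructed.

## 1. Introduction

### The theorem

Let $(M^n,g)$ be compact and connected, with distance $d$. Put $m=n-1$ and assume $\operatorname{Ric}\ge m\kappa g$. The boundary is either empty, or smooth with positive definite second fundamental form. We take $n\ge2$. (For $n=1$, set $\kappa=0$ and omit the transverse terms.)

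Let $S''+\kappa S=0$ with $S(0)=0$ and $S'(0)=1$, and put
$$C=S',\qquad T=\kappa S/C .$$
Fix $D\ge\operatorname{diam}M$, with $D\le\pi/\sqrt\kappa$ if $\kappa>0$. By Bonnet–Myers, $D=\operatorname{diam}M$ is always allowed.

Where $\nabla u\neq0$, write
$$\Delta^{\parallel}u=\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2},\qquad \Delta^{\perp}u=\Delta u-\Delta^{\parallel}u .$$

**Theorem 1** (Andrews–Clutterbuck [AC, Theorem 1]). *Let $\alpha,\beta:[0,\infty)\to[0,\infty)$ be continuous. Let $u\in C^{2,1}(M\times[0,t_*))$ satisfy the Neumann condition on $\partial M$ and, wherever $\nabla u\ne0$,*
$$u_t=\alpha(|\nabla u|)\,\Delta^{\parallel}u+\beta(|\nabla u|)\,\Delta^{\perp}u. \tag{1}$$
*Let $\varphi(z,t)$ be continuous on $[0,D/2]\times[0,t_*)$, with $\varphi(0,t)\ge0$. For $0<z<D/2$ and $t>0$, suppose that $\varphi$ is $C^{2,1}$ and*
$$\varphi'\ge0,\qquad \varphi_t\ge\alpha(\varphi')\varphi''-m\,T(z)\,\beta(\varphi')\varphi'. \tag{2}$$
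*If the estimate*
$$|u(y,t)-u(x,t)|\le2\varphi\big(d(x,y)/2,\,t\big)\qquad\text{for all }x,y\in M \tag{3}$$
*holds at $t=0$, then it holds for all $t\in[0,t_*)$.*

In [AC], all the functions are smooth and $\alpha,\beta$ are positive. The condition $\varphi(0,t)\ge0$ is implicit there and is used in the proof. It cannot be dropped, since it is (3) with $x=y$.

The main application is the sharp lower bound for the first nonzero eigenvalue $\lambda_1$, with Neumann conditions if $\partial M\neq\emptyset$.

**Corollary 2** ([AC, Theorem 2]). *Let $\mu$ be the first nonzero Neumann eigenvalue of*
$$(C^m\Phi')'+\mu C^m\Phi=0\quad\text{on }[-D/2,D/2],$$
*with $\mu=n\kappa$ if $D=\pi/\sqrt\kappa$. Then $\lambda_1(M)\ge\mu$. For given $n,\kappa,D$, this bound is optimal, even among closed manifolds.*

### Previous proofs

The eigenvalue bound is due to Zhong and Yang [ZY] for $\kappa=0$, and to Kröger [Kr] and Bakry and Qian [BQ] in general. Their proofs use gradient estimates. Chen and Wang [CW] developed an approach through the reflection coupling of Kendall [Ke].

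Theorem 1 was proved in [AC], and the method is surveyed in [A]. Li and Wang [LW] extended it to viscosity solutions. Zhang and Wang [ZW] gave an elliptic version that proves the eigenvalue bound.

All proofs of Theorem 1 known to me study a maximum of $u(y)-u(x)-2\varphi(d/2)$ by one construction. Since $d$ may be singular there, they bound it above by the lengths of a family of curves. The family is built from a parallel frame and the model weight $C(s)/C(d/2)$. They then compute the first and second variations of length and evaluate the resulting integral. This construction remains in current use [JL].

### What is new

The proof below keeps the two-point function of [AC] and replaces that construction by two observations.

1. **The distance is smooth at the maximum** (Lemma 3). The minimizing geodesic continues to minimize as far as the centre of a ball tangent to a level set. No viscosity formulation or barrier is needed. The extreme case $d=\pi/\sqrt\kappa$, treated separately in [AC], cannot occur.

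2. **The two-point comparison follows from the classical one-point comparison** (Lemma 4). The Hessian of $d$ on $M\times M$ has two diagonal blocks, whose traces are Laplacians of distance functions. Its mixed block is minus the inverse differential of the polar coordinate map. Bishop's theorem bounds the two traces and the determinant. For $\kappa=1$, the sharp constant is then the identity
$$\cot r-\csc r=-\tan(r/2).$$

The ingredients have precedents. The distance is known to fail to be semiconvex at the cut locus [CMS]. Passing between traces and Jacobians by the arithmetic–geometric mean inequality is familiar from [Ca] and [CMS]. Couplings optimized using the second-order expansion of the distance appear in [V]. To my knowledge, the resulting proof of Theorem 1 is new.

## 2. Standard facts

Facts (A) and (B) are textbook material; see [Ch, Chapter III]. In a complete manifold, let $\gamma$ be a unit-speed geodesic from $x$ that is still minimizing beyond $y=\gamma(r)$, where $r>0$.

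**(A) Polar coordinates.** Neither of $x,y$ is in the cut locus of the other, and $d$ is smooth near $(x,y)$. We have $\nabla_yd=\gamma'(r)$ and, for unit vectors $\theta$ near $\gamma'(0)$,
$$(\nabla_xd)\big(x,\exp_x(r\theta)\big)=-\theta. \tag{4}$$
The differential of $\theta\mapsto\exp_x(r\theta)$ at $\gamma'(0)$ is an isomorphism
$$\Lambda_r:\gamma'(0)^\perp\to\gamma'(r)^\perp .$$

**(B) Bishop's comparison.** If $\operatorname{Ric}\ge m\kappa g$ along $\gamma|_{[0,r]}$, then at $(x,y)$
$$\Delta_xd,\ \Delta_yd\le m\frac{C(r)}{S(r)},\qquad |\det\Lambda_r|^{1/m}\le S(r).$$

This is our only use of curvature in Theorem 1, so we recall its proof. Put $j(s)=|\det\Lambda_s|^{1/m}$. Along $\gamma$, the function $H=\Delta d(x,\cdot)$ equals $mj'/j$. Bochner's formula gives $H'+H^2/m+m\kappa\le0$, that is, $j''+\kappa j\le0$. Since $j(0)=0$ and $j'(0)=1$, Sturm comparison gives $j'/j\le C/S$ and $j\le S$. Reversing $\gamma$ gives the bound on $\Delta_xd$.

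**(C) Convex boundary.** If $\partial M\ne\emptyset$, then $M$ lies in a complete $n$-manifold in which all minimizing geodesics between points of $M$ stay in $M$ and are nowhere tangent to $\partial M$. In particular, the two distances agree on $M$, and (A) and (B) apply.

To see this, write $g=db^2+g_b$ near $\partial M$, with $b\le0$ on $M$. Convexity says that $\partial_bg_b>0$ at $b=0$. We can therefore extend $g_b$ smoothly to all $b\ge0$ with $g_b\ge g_0$, obtaining a complete manifold. If a path with ends in $M$ leaves $M$, replacing $b$ by $\min(b,0)$ strictly shortens it. A geodesic tangent to $\partial M$ has $b''=\frac12(\partial_bg_b)(\gamma',\gamma')>0$ there, so it leaves $M$ in both directions.

## 3. Proof of Theorem 1

The two lemmas share the following setting. The function $v\in C^2(M)$ satisfies the Neumann condition. The function $\psi$ is continuous on $[0,D/2]$ and $C^2$ on $(0,D/2)$, with $\psi'\ge\delta>0$. The function
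$$v(y)-v(x)-2\psi\big(d(x,y)/2\big)$$
attains its maximum over $M\times M$ at a pair $(x,y)$ with $r=d(x,y)>0$. Finally, $\gamma:[0,r]\to M$ is a unit-speed minimizing geodesic from $x$ to $y$.

**Lemma 3.** *The points $x,y$ are interior, and $\gamma$ extends beyond $y$ as a minimizing geodesic in $M$. In particular, $r<D$.*

*Proof.* By maximality and $\psi'\ge\delta$,
$$v(y')\le v(y)-\delta\big(r-d(x,y')\big)\qquad\text{whenever }d(x,y')\le r. \tag{5}$$
Moving $y'$ back along $\gamma$ shows that $\nabla v(y)\ne0$.

Suppose $y\in\partial M$. By (C), the inward normal makes an acute angle with $-\gamma'(r)$, so $d(x,\cdot)$ decreases at a linear rate along it. By (5), so does $v$, contrary to the Neumann condition. Thus $y$ is interior. So is $x$, by exchanging the points and replacing $v$ with $-v$.

Since $\nabla v(y)\neq0$, the set $\{v\ge v(y)\}$ has $C^2$ boundary near $y$. It therefore contains a small closed ball $\overline B(w,\eta)$ with $d(w,y)=\eta>0$. By (5), every point of this ball is at distance at least $r$ from $x$. A path from $x$ to $w$ must first reach the ball and then reach its centre, so
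$$d(x,w)\ge r+\eta .$$
Hence $\gamma$ followed by the radius from $y$ to $w$ is a shortest path, and so is a minimizing geodesic. ∎

**Lemma 4.** *Put $p=\psi'(r/2)$. Then $|\nabla v(x)|=|\nabla v(y)|=p$, and*
$$\Delta^{\parallel}v(y)-\Delta^{\parallel}v(x)\le2\psi''(r/2),\qquad \Delta^{\perp}v(y)-\Delta^{\perp}v(x)\le-2m\,T(r/2)\,p .$$

*Proof.* By Lemma 3 and (A), we are at an interior maximum of a $C^2$ function. The first derivative test gives
$$\nabla v(x)=p\gamma'(0),\qquad \nabla v(y)=p\gamma'(r).$$
For $W=(e,f)\in T_xM\times T_yM$, the second derivative test gives
$$\nabla^2v(f,f)-\nabla^2v(e,e)\le p\,\nabla^2d(W,W)+\tfrac12\psi''(r/2)\,(Wd)^2. \tag{6}$$

First take $W=(\gamma'(0),-\gamma'(r))$. Since $d(\gamma(s),\gamma(r-s))=r-2s$, we have $Wd=-2$ and $\nabla^2d(W,W)=0$. This proves the first inequality.

For the second, take a singular value decomposition of $\Lambda_r$. This gives orthonormal bases $(e_i)$ of $\gamma'(0)^\perp$ and $(f_i)$ of $\gamma'(r)^\perp$ with $\Lambda_re_i=\sigma_if_i$ and $\sigma_i>0$. Differentiating (4) with respect to $\theta$ in the direction $e_i$ gives
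$$\nabla^2d\big((e_i,0),(0,f_i)\big)=-1/\sigma_i .$$
By the arithmetic–geometric mean inequality and (B),
$$\sum_{i=1}^m\frac1{\sigma_i}\ge\frac{m}{|\det\Lambda_r|^{1/m}}\ge\frac m{S(r)}.$$
Put $W_i=(e_i,f_i)$. A distance function has zero second derivative in the radial direction, so (B) and the half-angle formula give
$$\sum_{i=1}^m\nabla^2d(W_i,W_i)=\Delta_xd+\Delta_yd-2\sum_{i=1}^m\frac1{\sigma_i}\le2m\,\frac{C(r)-1}{S(r)}=-2m\,T(r/2).$$
Since $W_id=0$, summing (6) over the $W_i$ proves the second inequality. ∎

**Proof of Theorem 1.** Suppose (3) fails at some time $t_1$. Then there is $\varepsilon>0$ such that, for every $\delta\in(0,\varepsilon]$, the function
$$Z=u(y,t)-u(x,t)-2\varphi\big(d(x,y)/2,t\big)-\delta\,d(x,y)-\varepsilon t$$
has a positive maximum on $M\times M\times[0,t_1]$. At a maximum point, $t>0$ by the initial hypothesis, and $x\ne y$ because $\varphi(0,t)\ge0$.

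Apply the lemmas to $v=u(\cdot,t)$ and $\psi(z)=\varphi(z,t)+\delta z$. They show that $z=d(x,y)/2$ lies in $(0,D/2)$. With $q=\varphi'(z,t)$, they also give $|\nabla u|=q+\delta$ at both points, and
$$X:=\Delta^{\parallel}u(y)-\Delta^{\parallel}u(x)\le2\varphi'',\qquad Y:=\Delta^{\perp}u(y)-\Delta^{\perp}u(x)\le-2m\,T(z)(q+\delta).$$

The numbers $q,X,Y$ are bounded independently of $\delta$, since $\nabla u$ and $\nabla^2u$ are bounded on $M\times[0,t_1]$. We now use, in order, $Z_t\ge0$ together with (1), the continuity of $\alpha$ and $\beta$, and the bounds on $X,Y$ together with (2). As $\delta\to0$,
$$
\begin{aligned}
\varepsilon+2\varphi_t&\le\alpha(q+\delta)X+\beta(q+\delta)Y\\
&=\alpha(q)X+\beta(q)Y+o(1)\\
&\le2\varphi_t-2m\,T(z)\,\beta(q)\,\delta+o(1).
\end{aligned}
$$
Since $T\ge-\sqrt{|\kappa|}$ on $(0,D/2)$, this gives $\varepsilon\le o(1)$, a contradiction. ∎

**Remark.** If $\varphi'(\cdot,t)$ has a positive lower bound for each $t>0$, we may omit the term $\delta d$ from $Z$ and apply the lemmas to $\psi=\varphi(\cdot,t)$. Then $\alpha,\beta$ may be any nonnegative functions on $(0,\infty)$. It also suffices that $u$ be continuous, $C^1$ in space, and $C^{2,1}$ near points where $\nabla u\ne0$. With such $\varphi$, the proof covers the $p$-Laplacian flows mentioned in [AC], for every $p>1$.

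## 4. Proof of Corollary 2

This section is included for completeness. The deduction follows [AC], and the examples are thin rotationally symmetric spheres of the kind indicated there.

**The lower bound.** By Sturm–Liouville theory, $\mu$ is simple and its eigenfunction $\Phi$ has exactly one zero. By symmetry $\Phi$ is odd, and we take it positive on $(0,D/2]$. If $D=\pi/\sqrt\kappa$, take $\Phi=S$. In either case,
$$C^m(z)\Phi'(z)=\mu\int_z^{D/2}C^m\Phi>0\qquad(0\le z<D/2).$$
In particular, $\Phi(z)\ge cz$ on $[0,D/2]$ for some $c>0$.

Let $v$ be an eigenfunction for $\lambda_1$, and take
$$\alpha=\beta=1,\qquad u=e^{-\lambda_1t}v,\qquad \varphi=Be^{-\mu t}\Phi .$$
Since $v$ is Lipschitz, (3) holds at $t=0$ for large $B$. Theorem 1 gives
$$e^{-\lambda_1t}\operatorname{osc}v\le2B\,\Phi(D/2)\,e^{-\mu t}\qquad\text{for all }t\ge0.$$
As $v$ is nonconstant, $\lambda_1\ge\mu$.

**Optimality.** Fix $0<L<D/2$. For large $k$, put $L_k=L+k^{-3}$. Choose a smooth even function $K$ with $\kappa\le K\le k^2$, equal to $\kappa$ for $|s|\le L$ and to $k^2$ for $|s|\ge L_k$. Solve
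$$h''+Kh=0,\qquad h(0)=1,\quad h'(0)=0.$$
Then $h$ is even and equals $C$ on $[-L,L]$. Across $[L,L_k]$, both $h$ and $h'$ change by $O(1/k)$. For $s\geq L_k$ we therefore have $h=A\sin\big(k(R-s)\big)$, where $R$ is the first positive zero of $h$. As $k\to\infty$, we have $R\to L$ and $A\to C(L)>0$.

Put $f=h/(Ak)$. The metric $ds^2+f^2g_{\mathbb S^m}$ on $(-R,R)\times\mathbb S^m$ closes up smoothly, because its ends are round caps of curvature $k^2$. Its radial sectional curvature is $-f''/f=K\ge\kappa$. Its tangential sectional curvature is $(1-f'^2)/f^2$. This equals $k^2$ on the caps, and tends uniformly to $+\infty$ on $[-L_k,L_k]$, where $f,f'=O(1/k)$. Thus $\operatorname{Ric}\ge m\kappa g$ for large $k$.

Any two points are joined by a path through each pole, and the two lengths sum to $4R$. So the diameter is at most $2R$, which is less than $D$ for large $k$.

The odd Lipschitz function $\Phi(s)$ has mean zero on this manifold. Hence
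$$\lambda_1\le\frac{\int_{-R}^R\Phi'^2h^m}{\int_{-R}^R\Phi^2h^m}\ \longrightarrow\ \frac{\int_{-L}^L\Phi'^2C^m}{\int_{-L}^L\Phi^2C^m}\qquad(k\to\infty).$$
The last quotient tends to $\mu$ as $L\to D/2$. ∎
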